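\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\congest}{\textsc{Congest}}

\title{Communication-optimal algorithms for $2$-ruling sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much communication is needed to compute a $2$-ruling set, that is, an independent set within distance $2$ of every vertex. In the \congest{} model, the known algorithm with a near-linear number of messages takes $O(\Delta\log n)$ rounds on graphs with $n$ vertices and maximum degree $\Delta$. We give an algorithm that takes $O(\log n)$ rounds and sends $O(n)$ messages in expectation, which is optimal. A variant takes $O(\log n/\log\log n)$ rounds with $\tilde O(n)$ messages. In the $k$-machine model, we give an $\tilde O(n/k^2+1)$-round algorithm for every $k$, a bound previously known only for $k\le n^{1/3}$. We also prove an $\tilde\Omega(n/k^2)$ lower bound for all $k$ above a constant, as conjectured by Konrad, Pemmaraju, Riaz, and Robinson (DISC 2019). The algorithms adapt the recursively sampled dominating set that Cruciani, Forster, Goranci, Nazari, and Skarlatos used for incremental $k$-center.
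\end{abstract}

\section{Introduction}

Symmetry breaking is among the basic tasks of distributed computing. Its standard example is the \emph{maximal independent set (MIS)} problem, and the standard relaxation is the \emph{$\beta$-ruling set} problem. Here the goal is to select pairwise non-adjacent vertices so that every vertex is within distance $\beta$ of a selected one. An MIS is a $1$-ruling set, so $\beta=2$ is the strongest proper relaxation.

Most work on ruling sets concerns the number of rounds. An MIS can be computed in $O(\log n)$ rounds~\cite{Lub86,ABI86}, and sparsification gives a $2$-ruling set in $\tilde O(\sqrt{\log n})$ rounds~\cite{KP12,BKP14,Gha16,GGR21}. Faster algorithms are known for graphs of low arboricity~\cite{BLMU26} and for the Congested Clique~\cite{CKPU23}.

A second measure is the amount of communication, and here the two problems differ sharply. Pai et al.~\cite{PPPRR17} proved that MIS requires $\Omega(n^2)$ messages in the \congest{} model, whereas a $2$-ruling set can be computed with $O(n\log^2 n)$ messages. Their algorithm, however, takes $O(\Delta\log n)$ rounds, which can exceed $n$. To the best of our knowledge, it has remained open whether near-linear message complexity is compatible with polylogarithmic time.

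Konrad et al.~\cite{KPRR19} studied the problem in the \emph{$k$-machine model}~\cite{KNPR15}, where the running time is governed by the communication over the $\binom k2$ links. They gave an algorithm with $\tilde O(n/k^{2-\epsilon}+k^{1-\epsilon})$ rounds for any $\epsilon\in[0,1]$, which yields $\tilde O(n/k^2)$ for $k\le n^{1/3}$. They proved an $\tilde\Omega(n/k^2)$ lower bound for MIS and conjectured the same bound for $2$-ruling sets. As they point out, their two-party reduction cannot prove the conjecture, since two parties can compute a $2$-ruling set without communicating.

These results leave the following question in both models:
\begin{center}
\emph{How little communication suffices for a $2$-ruling set, and can it be achieved in few rounds?}
\end{center}

\subsection{Our Contribution}

We answer both parts of the question. Our first result is a fast algorithm with a linear number of messages.

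\begin{theorem}\label{thm:main}
There is a randomized \congest{} algorithm that always outputs a $2$-ruling set, w.h.p.\ takes $O(\log n)$ rounds, and sends $O(n)$ messages in expectation and $O(n\log^2 n)$ messages w.h.p.
\end{theorem}

The expected number of messages is optimal up to a constant factor (Appendix~\ref{app:linear}). With slightly more messages, the running time becomes sublogarithmic.

\begin{theorem}\label{thm:tradeoff}
For every $\lambda\in[2,n]$, there is a randomized \congest{} algorithm that w.h.p.\ outputs a $2$-ruling set in $O(\log_\lambda n+\log\lambda\cdot\log\log n)+\poly(\log\log n)$ rounds, and sends $n\lambda\log\lambda\cdot\poly(\log\log n)$ messages in expectation.
\end{theorem}

The choice $\lambda=\log n$ gives $O(\log n/\log\log n)$ rounds with $\tilde O(n)$ messages. The choice $\log\lambda=\sqrt{\log n/\log\log n}$ gives $O(\sqrt{\log n\log\log n})$ rounds with $n^{1+o(1)}$ messages. As a function of $n$, the latter matches the running time obtained from~\cite{BKP14,GGR21} with unrestricted messages. We do not improve that running time, and we do not know whether the trade-off is inherent.

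In the $k$-machine model, we obtain upper and lower bounds that match up to polylogarithmic factors.

\begin{theorem}\label{thm:kupper}
For every $2\le k\le n$, there is a randomized $k$-machine algorithm that w.h.p.\ outputs a $2$-ruling set in $O((n/k^2+1)\log^4 n)$ rounds, using links of bandwidth $O(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:klower}
For every constant $\beta\ge1$, there are constants $k_0$ and $\delta_0>0$ with the following property. For $k\ge k_0$, every $k$-machine algorithm with bandwidth $B$ that outputs a $\beta$-ruling set with probability at least $1-\delta_0$ takes $\Omega(n/(Bk^2))$ rounds, even with shared randomness.
\end{theorem}

For example, for $k=\sqrt n$ the bound of~\cite{KPRR19} is $\tilde O(n^{1/4})$, while ours is polylogarithmic. Theorem~\ref{thm:klower} with $\beta=2$ proves their conjecture. Some restriction on $k$ is unavoidable, because the statement fails for $k=2$.

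\paragraph{Outline.}
Section~\ref{sec:overview} explains the ideas and their origins, and Section~\ref{sec:prelim} fixes the models and tools. Section~\ref{sec:switch} proves the switching lemma on which the algorithms rest. Section~\ref{sec:congest} proves Theorems~\ref{thm:main} and~\ref{thm:tradeoff}. Sections~\ref{sec:kupper} and~\ref{sec:klower} prove Theorems~\ref{thm:kupper} and~\ref{thm:klower}.

\section{Technical Overview}\label{sec:overview}

\paragraph{Recursively Sampled Dominating Sets.}
We start from the ruling set routine in the incremental $k$-center algorithm of Cruciani et al.~\cite{CFGNS24}. That routine keeps a set $L$ of vertices that are not yet dominated, samples from $L$, discards everything the sample dominates, and recurses. An MIS on the resulting dominating set is a $2$-ruling set. Only the vertices of the dominating set run an expensive exploration of the graph. The analysis rests on a dichotomy: the vertices left undominated have low degree among themselves, so either there are few of them or they contain a large independent set. Computing an MIS on a sampled dominating set goes back to Kothapalli and Pemmaraju~\cite{KP12}. The dichotomy is what we take from~\cite{CFGNS24}.

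\paragraph{Challenges in the Message-Passing Setting.}
For us, the expensive exploration consists of a sampled vertex notifying all its neighbors. A vertex of $L$ has few neighbors in $L$, but it may have many outside $L$, and it cannot tell which edges lead where. Hence the cost of a sample is its total degree in the \emph{input graph}, which can be $\Omega(n^2)$.

To reduce this cost, we use the fact that a sampled vertex without sampled neighbors is certain to be in the output, as in Luby's algorithm~\cite{Lub86}. We call its neighbors \emph{marked}. A vertex with a marked neighbor is within distance $2$ of the output and can leave $L$. Following Pai et al.~\cite{PPPRR17}, vertices look for such a neighbor by random probing. In our algorithm one probe per recursive call is enough. After this probe, the expected total degree of the surviving vertices that probed is at most the number of edges between undominated and unmarked vertices.

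\paragraph{From a Certificate to a Charging Argument.}
It remains to bound the number of undominated neighbors of an unmarked vertex $x$. In~\cite{CFGNS24}, a large independent set of undominated vertices is a certificate that lets the algorithm pause. We apply the dichotomy inside the neighborhood of $x$, and we use the independent sets only in the analysis.

Adding any nonempty independent set of undominated neighbors of $x$ to the sample gives another possible sample, in which $x$ is marked. This operation can be inverted. Outcomes in which $x$ stays unmarked and has many undominated neighbors are therefore much less likely than outcomes in which $x$ becomes marked. Since $x$ becomes marked only once, its charges over all calls sum to $O(1)$ in expectation.

Cambus et al.~\cite{CKPU23} also cover leftover vertices through a common neighbor that gets dominated. Their argument uses bounded dependence among the sampled vertices, whereas our inequality needs no assumption on the graph.

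\subsection{The $k$-Machine Model}

\paragraph{Avoiding Congestion.}
As in the simulation of~\cite{KPRR19}, a machine can merge messages that have the same source or the same target. The remaining obstacle is a vertex with very many sampled neighbors. Our analysis shows that such a vertex is already marked and needs no further notifications. We find these vertices by sampling edges, and announce them to all machines.

\paragraph{The Lower Bound.}
We avoid two-party reductions and look at one output bit at a time. If a machine learns almost nothing about the component of a vertex of degree $D$, then it can select that vertex with probability at most about $1/(D+1)$, because the component could be a clique. In a layered graph with rapidly growing degrees, these probabilities sum to less than $1$ over a ball of radius $\beta$. This is a small instance of the indistinguishability method of~\cite{KMW16}. A direct-sum argument in the style of~\cite{BJKS04} then adds up the information needed over $\Omega(n)$ components.

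\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
The input is a simple undirected graph $G=(V,E)$ with $n\ge3$ vertices. We write $N(v)$ for the set of neighbors of $v$, and $N[S]$ for $S$ together with its neighbors. The \emph{volume} of $S\subseteq V$ is $\vol(S)=\sum_{v\in S}\deg(v)$, where degrees are always taken in $G$. The notations $\tilde O$ and $\tilde\Omega$ hide polylogarithmic factors, which are in $n$ except in the expression $\tilde O(\sqrt{\log n})$.

\paragraph{Distributed Setting.}
In the \congest{} model, each vertex is a processor with a distinct $O(\log n)$-bit identifier. Initially it knows $n$ and its incident edges, but not the identifiers of its neighbors. All vertices start simultaneously, and in each synchronous round each of them may send $O(\log n)$ bits over each incident edge. At the end, every vertex must know whether it is selected.

In the \emph{$k$-machine model}, there are $k$ machines, and every pair of them can exchange $B$ bits per round in each direction. Each vertex is assigned independently to a uniformly random machine, its \emph{host}. The host knows the identifiers and the hosts of the neighbors of the vertex, and must output whether the vertex is selected.

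\paragraph{Probability.}
We set $\ell=\lceil c\ln n\rceil$ for a sufficiently large constant $c\ge3$. An event holds \emph{with high probability (w.h.p.)} if it fails with probability at most $n^{O(1)}e^{-\ell}$, where the hidden constant does not depend on $c$. We use the following form of the Chernoff bound.

\begin{lemma}\label{lem:chernoff}
If $Y$ is a sum of independent random variables with values in $[0,w]$, then $Y\le6\,\E[Y]+2w\ell$ with probability at least $1-e^{-\ell}$.
\end{lemma}

\subsection{Distributed MIS Algorithms}

We use two known algorithms on a subgraph $H$ of $G$ whose vertices know their incident edges in $H$.

\begin{theorem}[\cite{Lub86,ABI86}]\label{thm:luby}
There is a randomized \congest{} algorithm that always computes an MIS of $H$, w.h.p.\ takes $O(\log n)$ rounds, and sends $O(|E(H)|)$ messages in expectation.
\end{theorem}

The message bound holds because each iteration sends $O(1)$ messages per remaining edge and removes a constant fraction of the remaining edges in expectation.

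\begin{theorem}[\cite{GGR21}]\label{thm:ggr}
Given an upper bound $\Delta'$ on the maximum degree of $H$, there is a randomized \congest{} algorithm that w.h.p.\ computes an MIS of $H$ in $O(\log\Delta'\cdot\log\log n)+\poly(\log\log n)$ rounds.
\end{theorem}

\section{A Switching Lemma for Sampled Dominating Sets}\label{sec:switch}

For a graph $H$ and a set $T\subseteq V(H)$, let $J(T)$ be the set of isolated vertices of $H[T]$. Let $U(T)$ be the set of vertices of $H$ that are neither in $T$ nor adjacent to $T$. For $Y\subseteq V(H)$ and $q>0$, define
\[
Z_q(Y)=\sum_{F\subseteq Y\text{ independent}}q^{|F|}.
\]
The sum includes the empty set and all singletons, so $Z_q(Y)\ge1+q|Y|$.

\begin{lemma}\label{lem:switch}
Let $X\subseteq V(H)$ and $q\in(0,1)$, and let $T$ contain each vertex of $H$ independently with probability $q$. Let $\mathcal A$ be the event that $X\cap J(T)=\emptyset$. Then
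\begin{equation}\label{eq:switch}
\E\big[\one_{\mathcal A}\cdot Z_q(X\cap U(T))\big]\le1,
\end{equation}
and consequently
\begin{equation}\label{eq:first}
q\cdot\E\big[\one_{\mathcal A}\cdot|X\cap U(T)|\big]\le1-\Pr[\mathcal A].
\end{equation}
\end{lemma}
\begin{proof}
Consider all pairs $(T,F)$ such that $T$ is an outcome in $\mathcal A$ and $F\subseteq X\cap U(T)$ is independent. The set $F$ is disjoint from $T$, and it has no edges to $T$ or within itself. Hence $J(T\cup F)=J(T)\cup F$, and so $X\cap J(T\cup F)=F$. Thus $T\cup F$ determines $F$ and then $T$, which means that the map $(T,F)\mapsto T\cup F$ is injective.

The probabilities of the two outcomes satisfy
\[
\Pr[T\cup F]=\Big(\frac q{1-q}\Big)^{|F|}\Pr[T]\ge q^{|F|}\Pr[T].
\]
Summing over all pairs gives~\eqref{eq:switch}. Substituting $Z_q(Y)\ge1+q|Y|$ gives~\eqref{eq:first}.
\end{proof}

For the high-probability bounds we need a quantitative version of the dichotomy of~\cite{CFGNS24}: a large set of low degree contains many independent sets.

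\begin{lemma}\label{lem:many}
Let $q\in(0,1)$. If $H[Y]$ has maximum degree at most $\ell/q$, then $q|Y|\le4\ell\,(1+\ln Z_q(Y))$.
\end{lemma}
\begin{proof}
Let $t=|Y|$ and $D=\ell/q+1\le2\ell/q$, and set $j=\lfloor t/(2D)\rfloor$. We claim that $j\le\ln Z_q(Y)$. This is clear for $j=0$.

For $j\ge1$, choose $j$ pairwise non-adjacent vertices of $Y$ one at a time. Each choice excludes at most $D$ vertices, so at least $t/2$ vertices are available at every step. The number of independent sets of size $j$ is therefore at least $(t/2)^j/j!\ge(t/(2j))^j\ge D^j$. It follows that $Z_q(Y)\ge(qD)^j\ge\ell^j\ge e^j$, as claimed.

Finally, $qt\le2qD(j+1)\le4\ell(j+1)$.
\end{proof}

\section{$2$-Ruling Sets in the \congest{} Model}\label{sec:congest}

\subsection{Overview of the Algorithm}

Fix $\lambda\in[2,n]$. Let $d=\lceil\log_\lambda n\rceil\le\ell$ and $q_i=\min(1,\lambda^i/n)$. Then $q_d=1$, and $q_i=\lambda^i/n<1$ for $i<d$. The algorithm has two phases. Initially $L_0=V$ and no vertex is marked.

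\paragraph{First phase.}
For $i=1,\dots,d$, call $i$ consists of the following steps.
\begin{enumerate}
\item \emph{Sampling.} Each vertex of $L_{i-1}$ joins $S_i$ independently with probability $q_i$. Each vertex of $S_i$ notifies all its neighbors. Let $U_i=L_{i-1}\setminus N[S_i]$.
\item \emph{Marking.} Each vertex of $S_i$ with no neighbor in $S_i$ joins $I_i$ and notifies all its neighbors again. These neighbors become marked and stay marked.
\item \emph{Probing.} Each $v\in U_i$ with $q_i\deg(v)\ge1$ asks one uniformly random neighbor whether it is marked. If it is, then $v$ \emph{retires}. Let $L_i$ be the set of vertices of $U_i$ that do not retire.
\end{enumerate}

\paragraph{Second phase.}
Let $S=S_1\cup\dots\cup S_d$. Compute an MIS of $G[S]$ and output it.

\medskip
Each call takes four rounds. We write $M_i$ for the set of vertices that are marked after call $i$, with $M_0=\emptyset$. Note that $M_i\cap L_i=\emptyset$, because marked vertices are adjacent to sampled ones.

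\subsection{Analysis of the Algorithm}

We first show correctness, then bound the expected number of messages, and finally prove the high-probability bounds.

\begin{lemma}\label{lem:correct}
There are no edges between $S_i$ and $S_j$ for $i\ne j$. Every MIS of $G[S]$ is a $2$-ruling set of $G$.
\end{lemma}
\begin{proof}
For $i<j$ we have $S_j\subseteq L_i$, and $L_i$ is disjoint from $N[S_i]$. This proves the first claim. It follows that the vertices of each $I_i$ are isolated in $G[S]$, so they belong to every MIS $I$ of $G[S]$.

Since $q_d=1$, we have $L_d=\emptyset$. Thus every vertex $v$ either lies in $N[S]$ or has retired. In the first case, $v$ is within distance $1$ of a vertex of $S$, which is within distance $1$ of $I$. In the second case, $v$ has a marked neighbor, which is adjacent to some $I_i\subseteq I$.
\end{proof}

In particular, each vertex of $S$ learns its incident edges in $G[S]$ during the call in which it is sampled.

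For $1\le i<d$ and $x\in V$, define the \emph{charge}
\[
w_i(x)=q_i\cdot|N(x)\cap U_i|\cdot\one[x\notin M_i].
\]
The next lemma shows that the charges pay for the following sample. Let $\mu_1=\E[\vol(S_1)]$. For $1\le i<d$, let $\mu_{i+1}$ be the expectation of $\vol(S_{i+1})$ conditioned on the execution up to the end of Step~2 of call $i$.

\begin{lemma}\label{lem:volume}
In every execution, $\sum_{i=1}^d\mu_i\le\lambda\big(3n+\sum_{x\in V}\sum_{i<d}w_i(x)\big)$.
\end{lemma}
\begin{proof}
We have $\mu_1\le q_1n^2\le\lambda n$. Now fix $i<d$. A vertex $v\in U_i$ that probes stays in $L_i$ with probability $|N(v)\setminus M_i|/\deg(v)$. Its expected contribution to $\vol(L_i)$ is therefore $|N(v)\setminus M_i|$. Counting edges from both sides gives
\[
\sum_{v\in U_i}|N(v)\setminus M_i|=\sum_{x\notin M_i}|N(x)\cap U_i|.
\]
Adding the vertices that do not probe, and using $q_{i+1}\le\lambda q_i$, we obtain
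\[
\mu_{i+1}\le\lambda\sum_{x\in V}w_i(x)+\lambda\sum_{v:\;q_i\deg(v)<1}q_i\deg(v).
\]
For a fixed $v$, the values $q_i\deg(v)$ grow geometrically with ratio $\lambda\ge2$, so those below $1$ sum to at most $2$. Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:expected}
We have $\E\big[\sum_i\vol(S_i)\big]\le4\lambda n$, and the first phase sends at most $16\lambda n$ messages in expectation.
\end{lemma}
\begin{proof}
Fix $x\in V$ and $i<d$, and condition on the execution before call $i$. If $x\in M_{i-1}$, then $w_i(x)=0$. Otherwise, apply Lemma~\ref{lem:switch} with $H=G[L_{i-1}]$, $X=N(x)\cap L_{i-1}$, and $T=S_i$. Then $J(T)=I_i$ and $U(T)=U_i$, and $\mathcal A$ is the event $x\notin M_i$. By~\eqref{eq:first}, the conditional expectation of $w_i(x)$ is at most the conditional probability that $x$ becomes marked in call $i$. Removing the conditioning,
\[
\sum_{i<d}\E[w_i(x)]\le\sum_{i<d}\Pr[x\in M_i\setminus M_{i-1}]\le1.
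\]
The first claim now follows from Lemma~\ref{lem:volume}.

Steps~1 and~2 of call $i$ send at most $2\vol(S_i)$ messages. A vertex $v$ probes in call $i$ only if $v\in L_{i-1}$ and $q_i\deg(v)\ge1$. So the number of probes is at most $q_i\vol(L_{i-1})$, whose expectation is $\E[\vol(S_i)]$. Each probe costs two messages. The total is at most $4\,\E[\sum_i\vol(S_i)]\le16\lambda n$.
\end{proof}

\begin{lemma}\label{lem:whp}
W.h.p., all of the following hold.
\begin{enumerate}
\item[(a)] The graph $G[S]$ has maximum degree at most $7\lambda\ell$.
\item[(b)] For every $i$, every vertex outside $M_{i-1}$ has $O(\lambda\ell^2)$ neighbors in $S_i$.
\item[(c)] $\sum_i\vol(S_i)=O(\lambda n\ell^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i<d$, a vertex with more than $\ell/q_i$ neighbors in $L_{i-1}$ lies in $U_i$ with probability at most $(1-q_i)^{\ell/q_i}\le e^{-\ell}$. Hence, w.h.p.,
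\begin{equation}\label{eq:degree}
G[U_i]\text{ has maximum degree at most }\ell/q_i\text{ for every }i<d.
\end{equation}

Next we bound the total charge of a vertex $x$. Define $P_0=1$ and, for $1\le i<d$,
\[
P_i=\one[x\notin M_i]\cdot\prod_{j=1}^{i}Z_{q_j}(N(x)\cap U_j).
\]
Condition on the execution before call $i$. If $x\in M_{i-1}$, then $P_i=P_{i-1}=0$. Otherwise~\eqref{eq:switch}, applied as in Lemma~\ref{lem:expected}, shows that the conditional expectation of $P_i$ is at most $P_{i-1}$. Thus $\E[P_i]\le1$. By Markov's inequality and a union bound, w.h.p.\ $P_i\le e^\ell$ for all $x$ and $i$.

Let $i^*<d$ be the largest index with $x\notin M_{i^*}$. The later charges of $x$ are zero. By~\eqref{eq:degree} and Lemma~\ref{lem:many},
\begin{equation}\label{eq:charge}
\sum_{i<d}w_i(x)\le\sum_{i=1}^{i^*}4\ell\big(1+\ln Z_{q_i}(N(x)\cap U_i)\big)\le4\ell\,(d+\ln P_{i^*})\le8\ell^2.
\end{equation}

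We now apply Lemma~\ref{lem:chernoff} three times, each time conditioned on the execution so far.

For (a), by~\eqref{eq:degree} a vertex of $L_{i-1}$ has at most $\lambda\ell$ expected neighbors in $S_i$ when $i\ge2$. For $i=1$, every vertex has at most $q_1n\le\lambda$ expected neighbors in $S_1$. So w.h.p.\ the degrees in $G[S_i]$ are at most $6\lambda\ell+2\ell\le7\lambda\ell$. By Lemma~\ref{lem:correct}, the same bound holds in $G[S]$.

For (b), a vertex $x\notin M_{i-1}$ has at most $\lambda w_{i-1}(x)$ expected neighbors in $S_i$ when $i\ge2$, and at most $\lambda$ when $i=1$. The claim follows from~\eqref{eq:charge}.

For (c), under the conditioning that defines $\mu_i$, vertices enter $S_i$ independently, since each uses only its own probe and its own coin. Each contributes at most $n$ to the volume. So w.h.p.\ $\vol(S_i)\le6\mu_i+2n\ell$ for all $i$. The claim follows from Lemma~\ref{lem:volume},~\eqref{eq:charge}, and $d\le\ell$.
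\end{proof}

\subsection{$2$-Ruling Sets in the \congest{} Model: Putting It Together}

By Lemma~\ref{lem:expected}, the graph $G[S]$ has at most $4\lambda n$ edges in expectation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\lambda=2$ and use Theorem~\ref{thm:luby} in the second phase. The output is correct by Lemma~\ref{lem:correct}. The first phase takes $4d=O(\log n)$ rounds, and the second takes $O(\log n)$ rounds w.h.p. Each phase sends $O(n)$ messages in expectation.

For the high-probability bound, the first phase sends at most $2\sum_i\vol(S_i)+2nd=O(n\log^2n)$ messages by Lemma~\ref{lem:whp}(c). The second runs for $O(\log n)$ rounds on $O(n\log n)$ edges by Lemma~\ref{lem:whp}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
In the second phase, run the algorithm of Theorem~\ref{thm:ggr} with $\Delta'=7\lambda\ell$, and stop it after its round bound $R=O(\log\lambda\cdot\log\log n)+\poly(\log\log n)$. The output is correct w.h.p.\ by Lemmas~\ref{lem:correct} and~\ref{lem:whp}(a). The algorithm takes $4d+R$ rounds. It sends at most $16\lambda n+2R\cdot4\lambda n$ messages in expectation.
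\end{proof}

\section{$2$-Ruling Sets in the $k$-Machine Model}\label{sec:kupper}

We simulate the algorithm of Theorem~\ref{thm:main}, so $\lambda=2$ throughout this section. The simulation uses two standard consequences of Lemma~\ref{lem:chernoff}. The first is two-hop random routing~\cite{VB81}.

\begin{observation}\label{obs:route}
If every machine is the source and the destination of at most $X$ messages, then w.h.p.\ all messages can be delivered in $O(X/k+\ell)$ rounds.
\end{observation}
\begin{proof}
Send each message through an independent, uniformly random relay. In each of the two hops, the expected load of a link is at most $X/k$.
\end{proof}

\begin{observation}\label{obs:load}
Suppose that the vertices have weights in $[0,w]$ that sum to at most $W$ and are independent of the choice of hosts. Then w.h.p.\ every machine hosts weight $O(W/k+w\ell)$.
\end{observation}

\subsection{Overview of the Algorithm}

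Call $i$ is simulated as follows, once the hosts have drawn $S_i$.
\begin{enumerate}
\item \emph{Announcements.} For each $u\in S_i$ and $x\in N(u)$, the host of $u$ draws the pair $(u,x)$ independently with probability $\min(1,\ell/k)$. For each drawn pair, it sends the name $x$ to the host of $x$. If $x\in M_{i-1}$, then that host \emph{announces} $x$: it sends the name to a random relay, which forwards it to all machines.
\item \emph{Notifications.} For each $u\in S_i$, the host of $u$ sends the name $u$ once to each machine that hosts an unannounced neighbor of $u$. That machine knows which of its vertices are adjacent to $u$. The notifications from $I_i$ are then sent in the same way.
\item \emph{Probes.} Each machine merges its probes that have the same target. Each merged probe receives one answer.
\end{enumerate}
The second phase is simulated message by message.

\subsection{Analysis of the Algorithm}

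\begin{proof}[Proof of Theorem~\ref{thm:kupper}]
The simulation omits only notifications to vertices of $M_{i-1}$. These vertices are outside $L_{i-1}$ and are already marked, so the omitted messages have no effect. Thus the simulation is faithful, and its output is a $2$-ruling set. We assume the events of Lemma~\ref{lem:whp}, and bound the time for each step.

W.h.p.\ the number of drawn pairs in a call is $O(n\ell^3/k)$, by Lemma~\ref{lem:whp}(c). By Observation~\ref{obs:route}, the names reach their hosts in $O(n\ell^3/k^2+\ell)$ rounds. Each relay w.h.p.\ gets $O(n\ell^3/k^2+\ell)$ announcements, so forwarding them takes the same time.

A vertex of $M_{i-1}$ with more than $k$ neighbors in $S_i$ remains unannounced with probability at most $e^{-\ell}$. Together with Lemma~\ref{lem:whp}(b), this shows that w.h.p.\ every unannounced vertex has at most $k+O(\ell^2)$ neighbors in $S_i$.

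For each remaining step, we give the vertices weights such that the traffic of a machine is at most a constant times the weight it hosts.
\begin{itemize}
\item For notifications, a vertex $u\in S_i$ has sending weight $\min(k,\deg(u))$, and an unannounced vertex $x$ has receiving weight $|N(x)\cap S_i|$. Both kinds sum to at most $\vol(S_i)$.
\item For probes and answers, a probing vertex has weight $1$. A target of $t$ probes has weight $\min(k,t)$. Both kinds sum to at most $n$.
\item For a round of the second phase, a vertex has weight equal to its degree in $G[S]$, which is $O(\ell)$.
\end{itemize}
In all cases the weights are at most $k+O(\ell^2)$ and sum to $O(n\ell^2)$. They are determined by the graph and by the coins of the vertices and pairs, so they are independent of the hosts. By Observations~\ref{obs:load} and~\ref{obs:route}, each step w.h.p.\ takes $O(n\ell^2/k^2+\ell^3)$ rounds.

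We can therefore allot $O((n/k^2+1)\ell^3)$ rounds to every step, which keeps the machines synchronized. There are $O(\log n)$ steps in total.
\end{proof}

\section{Lower Bound in the $k$-Machine Model}\label{sec:klower}

We first show that the output on a single constant-size component must carry information beyond the initial knowledge of its vertices. We then sum this information over many components. Mutual information, denoted by $\mathrm I$, is measured in nats.

\subsection{Lower Bound for a Single Component}

Let $a=2(\beta+1)$. The graph $F$ has layers $V_0,\dots,V_{\beta+1}$ with $|V_i|=a^i$. Its edges form a complete bipartite graph between every two consecutive layers. Let $b=|V(F)|$. For $0\le i\le\beta$, the vertices of $V_i$ have a common degree $D_i\ge a^{i+1}$, and so
\begin{equation}\label{eq:half}
\sum_{i=0}^{\beta}\frac{|V_i|}{D_i+1}\le\frac{\beta+1}{a}=\frac12.
\end{equation}
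Let $F_i$ be the graph on $b$ vertices that consists of a clique of size $D_i+1$ and isolated vertices.

A \emph{random gadget} on a set of $b$ identifiers is obtained by choosing one of $F,F_0,\dots,F_\beta$ uniformly at random and labeling its vertices by a uniformly random bijection. Every labeled graph that can occur has probability at least $\pi:=1/((\beta+2)\,b!)$. Let $\delta=\pi/(8b)$.

\begin{lemma}\label{lem:gadget}
Let $H$ be a random gadget, and let $(Y_u)_{u\in V(H)}$ be random bits jointly distributed with $H$. If $\{u:Y_u=1\}$ is a $\beta$-ruling set of $H$ with probability at least $1-\delta$, then
\[
\iota:=\sum_{u\in V(H)}\mathrm I\big(H;Y_u\mid N_H(u)\big)\ge\frac{\pi}{32b^2}.
\]
\end{lemma}
\begin{proof}
Let $p(u,W)=\Pr[Y_u=1\mid N_H(u)=W]$ and $\eta=\sqrt{\iota/(2\pi)}$. The term of $u$ in $\iota$ is the average, over the values $h$ of $H$, of the relative entropy between the laws of $Y_u$ given $H=h$ and given $N_H(u)=N_h(u)$. Each $h$ has probability at least $\pi$. By Pinsker's inequality, for all $u$ and $h$,
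\[
\big|\Pr[Y_u=1\mid H=h]-p(u,N_h(u))\big|\le\eta.
\]
Moreover, given $H=h$, the output is wrong with probability at most $\delta/\pi=1/(8b)$.

Let $p_i$ be the average of $p(u,W)$ over all pairs with $u\notin W$ and $|W|=D_i$. Under a uniformly random labeling of a fixed graph, a vertex of degree $D_i$ and its neighborhood form a uniformly random such pair. So, conditioned on the choice of any one of the graphs, each vertex of degree $D_i$ is selected with probability within $\eta$ of $p_i$.

A correct output selects at most one vertex of the clique in $F_i$, and a wrong output selects at most $b$. Hence $(D_i+1)(p_i-\eta)\le1+b/(8b)=9/8$.

In $F$, the vertices within distance $\beta$ of $V_0$ are those of $V_0,\dots,V_\beta$. A correct output selects at least one of them. Using~\eqref{eq:half},
\[
\frac78\le\sum_{i=0}^{\beta}|V_i|\,(p_i+\eta)\le\sum_{i=0}^{\beta}|V_i|\Big(\frac{9/8}{D_i+1}+2\eta\Big)\le\frac9{16}+2b\eta.
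\]
Thus $\eta\ge1/(8b)$, and $\iota=2\pi\eta^2\ge\pi/(32b^2)$.
\end{proof}

\subsection{Lower Bound in the $k$-Machine Model: Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:klower}]
Let $k_0=2b^2$ and $\delta_0=\delta/4$. Fix $t=\lfloor n/b\rfloor$ disjoint blocks of $b$ identifiers each. The input consists of independent random gadgets $H_1,\dots,H_t$ on these blocks, and the remaining vertices are isolated. Consider an algorithm that runs for $T$ rounds and errs with probability at most $\delta_0$.

We first fix all randomness other than the input, namely the hosts and all coins. Call a block \emph{scattered} if its vertices have distinct hosts. A block fails to be scattered with probability at most $b^2/(2k)\le1/4$. By Markov's inequality, fewer than $t/2$ blocks are scattered with probability at most $1/2$. Likewise, the error probability over the input exceeds $\delta$ with probability at most $1/4$. So we can fix the hosts and coins such that at least $t/2$ blocks are scattered and the error probability is at most $\delta$.

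For a machine $m$, let $\Gamma_m$ be the list of the neighborhoods of its vertices, and let $\Pi_m$ be everything it receives. The output bit $Y_u$ of each vertex $u$ hosted by $m$ is a function of $(\Gamma_m,\Pi_m)$. In one round a link carries one of fewer than $2^{B+1}$ strings, so $\Pi_m$ has entropy at most $k(B+1)T$. Each entry of $\Gamma_m$ depends on at most one gadget. Hence the gadgets remain independent given $\Gamma_m$, and
\begin{equation}\label{eq:sum}
\sum_{j=1}^t\mathrm I(H_j;\Pi_m\mid\Gamma_m)\le\mathrm I(H_1,\dots,H_t;\Pi_m\mid\Gamma_m)\le k(B+1)T.
\end{equation}

Let $u$ be a vertex of a scattered block $j$, and let $m$ be its host. The only entry of $\Gamma_m$ that depends on $H_j$ is $N(u)$, so $\mathrm I(H_j;\Gamma_m\mid N(u))=0$. By data processing and the chain rule,
\[
\mathrm I(H_j;Y_u\mid N(u))\le\mathrm I(H_j;\Gamma_m,\Pi_m\mid N(u))=\mathrm I(H_j;\Pi_m\mid\Gamma_m).
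\]
Distinct vertices of scattered blocks give distinct pairs $(j,m)$. A correct output restricts to a $\beta$-ruling set of each gadget, so Lemma~\ref{lem:gadget} applies to every block. Summing over the scattered blocks, and summing~\eqref{eq:sum} over the $k$ machines, gives
\[
\frac t2\cdot\frac{\pi}{32b^2}\le k^2(B+1)T.
\]
Since $b$ and $\pi$ depend only on $\beta$, we conclude that $T=\Omega(n/(Bk^2))$.
\end{proof}

\appendix
\section*{Appendix}
\section{A Linear Lower Bound on the Number of Messages}\label{app:linear}

\begin{observation}
Every \congest{} algorithm that outputs a $2$-ruling set with probability at least $5/6$ sends $\Omega(n)$ messages in expectation on some input.
\end{observation}
\begin{proof}
Form $\lfloor n/3\rfloor$ disjoint triples of identifiers, and join a uniformly random pair in each triple by an edge. Fix all coins. For each identifier, consider the run of a vertex of degree $1$ that has this identifier and never receives a message.

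In each triple, either one of the three runs sends a message or fails to produce an output, or two of the runs produce the same output. So for at least one of the three pairs, the edge carries a message or the algorithm errs. Averaging over the coins, each triple sends a message with probability at least $1/3-1/6=1/6$.
\end{proof}

\begin{thebibliography}{CFGNS24}

\bibitem[ABI86]{ABI86}
N.~Alon, L.~Babai, and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set problem.
\emph{Journal of Algorithms}, 1986.

\bibitem[BJKS04]{BJKS04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
\emph{Journal of Computer and System Sciences}, 2004.

\bibitem[BKP14]{BKP14}
T.~Bisht, K.~Kothapalli, and S.~V. Pemmaraju.
Brief announcement: Super-fast $t$-ruling sets.
PODC 2014.

\bibitem[BLMU26]{BLMU26}
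M.~Baumecker, R.~Latypov, Y.~Maus, and J.~Uitto.
Near-optimal distributed 2-ruling sets on graphs with low arboricity.
arXiv:2606.11974, 2026.

\bibitem[CFGNS24]{CFGNS24}
E.~Cruciani, S.~Forster, G.~Goranci, Y.~Nazari, and A.~Skarlatos.
Dynamic algorithms for $k$-center on graphs.
SODA 2024.

\bibitem[CKPU23]{CKPU23}
M.~Cambus, F.~Kuhn, S.~Pai, and J.~Uitto.
Time and space optimal massively parallel algorithm for the 2-ruling set problem.
DISC 2023. arXiv:2306.00432.

\bibitem[GGR21]{GGR21}
M.~Ghaffari, C.~Grunau, and V.~Rozho\v{n}.
Improved deterministic network decomposition.
SODA 2021.

\bibitem[Gha16]{Gha16}
M.~Ghaffari.
An improved distributed algorithm for maximal independent set.
SODA 2016.

\bibitem[KMW16]{KMW16}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
Local computation: Lower and upper bounds.
\emph{Journal of the ACM}, 2016.

\bibitem[KNPR15]{KNPR15}
H.~Klauck, D.~Nanongkai, G.~Pandurangan, and P.~Robinson.
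Distributed computation of large-scale graph problems.
SODA 2015.

\bibitem[KP12]{KP12}
K.~Kothapalli and S.~V. Pemmaraju.
Super-fast 3-ruling sets.
FSTTCS 2012.

\bibitem[KPRR19]{KPRR19}
C.~Konrad, S.~V. Pemmaraju, T.~Riaz, and P.~Robinson.
The complexity of symmetry breaking in massive graphs.
DISC 2019. arXiv:2105.01833.

\bibitem[Lub86]{Lub86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\emph{SIAM Journal on Computing}, 1986.

\bibitem[PPPRR17]{PPPRR17}
S.~Pai, G.~Pandurangan, S.~V. Pemmaraju, T.~Riaz, and P.~Robinson.
Symmetry breaking in the Congest model: Time- and message-efficient algorithms for ruling sets.
DISC 2017.

\bibitem[VB81]{VB81}
L.~G. Valiant and G.~J. Brebner.
Universal schemes for parallel communication.
STOC 1981.

\end{thebibliography}
\end{document}
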